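# A short proof that equalizers at infinity have finitely many regular orbits

Claude

*Autonomous unpublished manuscript*

**Abstract.** Carvalho and Silva proved that the equalizer of two injective endomorphisms of a free group acts with finitely many orbits on the regular points of the equalizer at infinity. We give a direct proof from first principles. Each regular point receives a label from a finite set, and two points with the same label lie in the same orbit. This also gives an explicit bound on the number of orbits.

## 1. Introduction

### The theorem

Let $F$ and $G$ be finitely generated free groups with fixed bases, and let $n$ be the rank of $F$. A *letter* is a basis element or its inverse. Let $\widehat F$ be the set of finite and right-infinite reduced words in the letters of $F$, and write $\alpha\wedge\beta$ for the longest common prefix of two words. Then $\widehat F$ is the completion of $F$ for the prefix metric, in which distinct words $\alpha,\beta$ are at distance $2^{-|\alpha\wedge\beta|}$. The group $F$ acts continuously on $\widehat F$ by left multiplication followed by reduction.

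An injective homomorphism $\theta:F\to G$ extends to a continuous map $\widehat F\to\widehat G$, which we also call $\theta$. This standard fact is reproved in Section 2. By continuity, $\theta(u\alpha)=\theta(u)\theta(\alpha)$ for $u\in F$ and $\alpha\in\widehat F$.

For injective homomorphisms $\phi,\psi:F\to G$, put
$$
E=\{u\in F:\phi(u)=\psi(u)\},\qquad X=\{\alpha\in\widehat F:\phi(\alpha)=\psi(\alpha)\}.
$$
A point of $X$ is *regular* if it is not in the closure of $E$. The subgroup $E$ preserves $X$ and the set of regular points. Since $X\cap F=E$, every regular point is an infinite word.

**Theorem** (Carvalho–Silva [2, Theorem 2.3]). *The action of $E$ on the regular points of $X$ has finitely many orbits.*

The statement in [2] is the case $F=G$.

### Previous work

Cooper [4] proved the theorem when $\phi$ is an automorphism and $\psi$ is the identity. In that case Gaboriau, Jaeger, Levitt and Lustig [6] used $\mathbb R$-trees to bound the number of orbits in terms of $n$. Silva [9] used automata to prove the theorem when $\phi$ is injective and $\psi$ is the identity, as part of a result on virtually free groups. Goldstein and Turner [7] proved that $E$ is finitely generated.

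For two arbitrary injective maps, the only earlier proof I know is that of [2], which adapts Cooper's method. It quotes the bounded cancellation property and derives from it two lemmas on infinite words. It then assumes that there are infinitely many orbits and proceeds as follows:

1. It chooses orbit representatives as far from $E$ as possible.
2. It extracts a convergent subsequence by compactness, and thins it until each overlap with the limit is more than three times as long as the previous one.
3. It constructs an element $\eta\in E$ from two of these overlaps.
4. It shows that $\eta$ moves one representative farther from $E$. This takes two cases, one of which uses the cyclic reduction and high powers of $\eta$.

### What is new

The contribution of this note is the proof, together with the bound (4) below. The main observation is that a regular point has a *last* prefix $p$ at which $\phi(p)$ and $\psi(p)$ are close. Its orbit is then determined by $\phi(p)^{-1}\psi(p)$ and the one letter following $p$. This replaces steps 1–4 by a direct count.

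The preliminary results are replaced by a single lemma, which we prove in full. No result from the literature is used. In particular, we assume neither bounded cancellation nor the finite generation of $E$.

Two ingredients are borrowed.

- The lemma is a known geometric form of bounded cancellation, which Cooper [4] attributes to Grayson and Thurston. It says that centres of tripods are coarsely preserved. This point of view on fixed subgroups appears in [8], [5] and [1]. Its consequence (3) below is the statement of [2, Lemma 2.2].
- Tracking the element $\phi(p)^{-1}\psi(p)$ along a word is the device behind the graph of Goldstein and Turner [7]. Versions of it are applied to infinite words in [3], [9] and [2].

## 2. A lemma on tripods

Let $d(u,v)=|u^{-1}v|$ be the distance in the Cayley tree of $F$ or of $G$. For finite words $u,v$, the vertex $u\wedge v$ is the centre of the tripod with ends $1,u,v$. That is, the three geodesics from $u\wedge v$ to these ends meet pairwise only at $u\wedge v$. We call these geodesics the *legs*. A leg may consist of a single vertex.

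**Lemma.** *Let $\theta:F\to G$ be an injective homomorphism. There is a constant $C_\theta$ such that, for all distinct $\alpha,\beta\in\widehat F$, the word $\theta(\alpha)\wedge\theta(\beta)$ is finite and*
$$
d\bigl(\theta(\alpha\wedge\beta),\ \theta(\alpha)\wedge\theta(\beta)\bigr)\le C_\theta. \tag{1}
$$

*Proof.* Let $L$ be the greatest length of the image of a letter. By injectivity, only finitely many $w\in F$ satisfy $|\theta(w)|\le 2L$. Let $R$ be the greatest length of such a $w$, and put $C_\theta=LR+L$.

First let $\alpha,\beta$ be finite, and put $p=\alpha\wedge\beta$ and $c=\theta(\alpha)\wedge\theta(\beta)$. Apply $\theta$ to the vertices of the three legs from $p$ to $1,\alpha,\beta$, and join consecutive images by geodesics, each of length at most $L$. This gives three paths, from $\theta(p)$ to $1$, $\theta(\alpha)$ and $\theta(\beta)$.

The union of any two of these paths connects two ends of a tripod with centre $c$. As we are in a tree, that union contains $c$. So at most one of the three paths misses $c$. Hence there are vertices $s,t$, on two different legs, whose images are within distance $L$ of $c$. Then $|\theta(s^{-1}t)|\le 2L$, so $d(s,t)\le R$. Since $p$ lies between $s$ and $t$,
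$$
d(\theta(p),c)\le L\,d(p,s)+d(\theta(s),c)\le LR+L .
$$

For arbitrary distinct $\alpha,\beta$, apply this to their truncations $\alpha_k,\beta_k$ after at most $k$ letters. For large $k$ we have $\alpha_k\wedge\beta_k=\alpha\wedge\beta$, so the words $\theta(\alpha_k)\wedge\theta(\beta_k)$ have bounded length. Since $\theta(\alpha_k)\to\theta(\alpha)$ and $\theta(\beta_k)\to\theta(\beta)$, these words eventually equal $\theta(\alpha)\wedge\theta(\beta)$. ∎

*Remark.* The finite case does not use the extension of $\theta$, and it shows that the extension exists. Indeed, it gives $|\theta(u)\wedge\theta(v)|\ge|\theta(u\wedge v)|-C_\theta$ for $u,v\in F$. By injectivity, the right side tends to infinity with $|u\wedge v|$. So $\theta$ is uniformly continuous and extends to the completions.

## 3. Proof of the theorem

For $u\in F$, put $\delta(u)=\phi(u)^{-1}\psi(u)$. Rearranging the equation $\delta(u)=\delta(v)$ gives
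$$
\delta(u)=\delta(v)\iff uv^{-1}\in E. \tag{2}
$$
Let $K=C_\phi+C_\psi$, and call $u\in F$ *balanced* if $|\delta(u)|\le K$, that is, if $d(\phi(u),\psi(u))\le K$. Then $\delta$ takes only finitely many values on balanced words. Moreover,
$$
\alpha\wedge\beta\ \text{ is balanced for all distinct }\alpha,\beta\in X. \tag{3}
$$
Indeed, by (1), the words $\phi(\alpha\wedge\beta)$ and $\psi(\alpha\wedge\beta)$ lie within $C_\phi$ and $C_\psi$, respectively, of the same word $\phi(\alpha)\wedge\phi(\beta)=\psi(\alpha)\wedge\psi(\beta)$.

**Every regular point $\alpha$ has a longest balanced prefix.** The empty prefix is balanced. If $\alpha$ had infinitely many balanced prefixes, then infinitely many of them, say $p_0,p_1,p_2,\dots$, would have the same value of $\delta$. By (2), each $p_kp_0^{-1}$ would lie in $E$. This word agrees with $\alpha$ in at least its first $|p_k|-|p_0|$ letters, so $p_kp_0^{-1}\to\alpha$. This contradicts regularity.

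Write $\alpha=p\,a\,\alpha'$ as a reduced word, where $p$ is the longest balanced prefix and $a$ is a letter. Define the *label* of $\alpha$ to be the pair $(\delta(p),a)$.

**Regular points with the same label lie in the same orbit.** Suppose that $\alpha=p\,a\,\alpha'$ and $\beta=q\,a\,\beta'$ are written in this way, with $\delta(p)=\delta(q)$. By (2), the element $g=pq^{-1}$ lies in $E$, and so
$$
g\beta=p\,a\,\beta'\in X .
$$
This word is reduced as written, because $pa$ and $a\beta'$ are reduced. Thus $\alpha$ and $g\beta$ both begin with $pa$. If they were distinct, then by (3) the word $\alpha\wedge g\beta$ would be a balanced prefix of $\alpha$ longer than $p$. Hence $\alpha=g\beta$.

The number of orbits of regular points is therefore at most the number of possible labels, which is at most
$$
2n\cdot\#\{w\in G:|w|\le C_\phi+C_\psi\}. \tag{4}
$$
This number is finite, and the theorem is proved. ∎

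The bound (4) depends on $\phi$ and $\psi$. It does not address Conjecture 2.5 of [2], which asks for a bound depending only on $n$.
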